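# Determination of the 5D Level Polarizabilities in Rb from Term Values and Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the static scalar and tensor polarizabilities of the Rb 5D doublet. In atomic units, α_S(5D₃/₂) = 17 873(13), α_T(5D₃/₂) = −1213(8), α_S(5D₅/₂) = 17 487(13) and α_T(5D₅/₂) = −1082(11). The estimated uncertainties are 4 to 6 times smaller than those quoted for the direct measurement, and 6 to 12 times smaller than those of the best all-order calculation. Outside the ionic core, the wave functions are fixed by measured energies and the measured core polarizability. The main short-range correction is fixed by the 5D lifetimes. The results agree with many-body theory and disagree with the published experimental values.

## I. Introduction

The static polarizability of an atomic level is a sum of squared dipole matrix elements divided by transition energies [1]. It tests atomic structure theory and sets the sensitivity of frequency standards to stray fields. The 5D level of Rb is of particular interest as the upper level of the 778 nm two-photon clock [2].

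For this level the P and F states contribute with opposite signs, and the tensor part is a small difference of large numbers. To our knowledge the only direct measurement is that of Snigirev *et al.* [3], who quote 0.4% for α_S and 4% for α_T. The most precise calculation is the all-order result of Safronova and Safronova [4], with 0.9% and 6–7%. Later calculations [5, 6] have not reduced these uncertainties. Table I shows that experiment and theory disagree.

**Table I.** Published polarizabilities, in units of a₀³. Ref. [6] claims an accuracy of about 1%.

| Ref. | α_S(5D₃/₂) | α_T(5D₃/₂) | α_S(5D₅/₂) | α_T(5D₅/₂) |
|---|---|---|---|---|
| Experiment [3] | 18 400(75) | −750(30) | 18 600(76) | −1440(60) |
| All-order [4] | 17 880(160) | −1203(70) | 17 500(150) | −1070(71) |
| Correlation potential [5] | 17 700(400) | −1130(200) | 17 300(400) | −960(200) |
| Core polarization [6] | 17 806 | −1206 | 17 422 | −1087 |

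Electron correlation is hard to calculate near the core, but the dipole integrals accumulate far outside it. There the correlation acts mainly through the energy and normalization of each state, and both can be taken from spectroscopy.

Our approach builds on the Coulomb approximation of Bates and Damgaard [7], Seaton's normalization formula [8], the core-corrected dipole operator [9] and Sturmian expansions [10]. The use of a fitted contact constant is borrowed from effective theories [11]. We include the polarization potential in both the wave functions and their normalization, and we fix the contact constant through the weak 5D → 5P decay, which is unusually sensitive to it.

This gives α_S to 0.07% and α_T to about 1%. No new measurement or simulation is involved. The numbers follow from published data and the finite sums written out below.

## II. The Stark effect in the 5D doublet

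We use atomic units. A field 𝓔 shifts the sublevel |J, m⟩ by

$$\Delta E=-\frac12\left[\alpha_S+\alpha_T\frac{3m^2-J(J+1)}{J(2J-1)}\right]\mathcal E^2 .\tag{1}$$

For each series of intermediate states, including its continuum, define

$$A=\sum_n R_n^2/\omega_n,\qquad \omega_n=E_n-E(5{\rm D}_J),\tag{2}$$

where R_n is the radial dipole integral. The squared reduced matrix elements are:

- (4/3, 4/15, 12/5)R² for D₃/₂ → (P₁/₂, P₃/₂, F₅/₂);
- (12/5, 6/35, 24/7)R² for D₅/₂ → (P₃/₂, F₅/₂, F₇/₂).

Each enters α_S with the factor 2/[3(2J+1)ω]. In α_T it has the additional factor −1, (2J−1)/(J+1) or −J(2J−1)/[(J+1)(2J+3)], for J′ = J−1, J or J+1 respectively [1]. The F fine structure, at most 0.03 cm⁻¹, is negligible. Hence

$$\begin{aligned}
\alpha_S(5{\rm D}_{5/2})&=\tfrac4{15}A_{P_{3/2}}+\tfrac25A_F+\alpha_c,\\
\alpha_T(5{\rm D}_{5/2})&=-\tfrac4{15}A_{P_{3/2}}-\tfrac4{35}A_F,\\
\alpha_S(5{\rm D}_{3/2})&=\tfrac29A_{P_{1/2}}+\tfrac2{45}A_{P_{3/2}}+\tfrac25A_F+\alpha_c,\\
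\alpha_T(5{\rm D}_{3/2})&=-\tfrac29A_{P_{1/2}}+\tfrac8{225}A_{P_{3/2}}-\tfrac2{25}A_F .
\end{aligned}\tag{3}$$

The sums are evaluated separately for each J. The polarizability of Rb⁺ is α_c = 9.116(9) [12].

## III. Calculation

### Wave functions outside the core

We divide space at r_c = 3. For r > r_c the radial equation and the dipole operator [9] are

$$u''=\left[\frac{l(l+1)}{r^2}-\frac2r+\frac1{\nu^2}-\frac{\alpha_c}{r^4}\right]u,\qquad d(r)=r-\frac{\alpha_c}{r^2}.\tag{4}$$

The measured energy −1/(2ν²) defines ν and the quantum defect μ = n − ν. We use the levels of Ref. [13], the ionization limit 33 690.80 cm⁻¹ and the Rydberg constant 109 736.62 cm⁻¹ [14].

With ρ = r/r_c, the decaying solution is

$$u=\mathcal N e^{-r/\nu}\rho^{\nu}\sum_{k\ge0} t_k\rho^{-k}.\tag{5}$$

Substitution into Eq. (4), with t₀ = 1 and t_k = 0 for k < 0, gives

$$t_k=\frac{\nu}{2kr_c}\left\{\big[l(l+1)-(\nu-k)(\nu-k+1)\big]t_{k-1}-\frac{\alpha_c}{r_c^2}\,t_{k-3}\right\}.\tag{6}$$

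The series is asymptotic and its late terms alternate. We stop at k = 8 and halve that term. The retained half contributes at most about 10⁻³ to a radial integral, which sets the scale of the truncation error.

Appendix I shows that the normalization is

$$\mathcal N^2=\frac{(2r_c/\nu)^{2\nu}\,(1+\epsilon_l)}{\nu^2\,\Gamma(\nu+l+1)\,\Gamma(\nu-l)\,(1+d\mu/d\nu)},\tag{7}$$

where, to first order in α_c,

$$\epsilon_1=\frac{2\alpha_c}{15\nu^3(\nu^2-1)},\qquad
\epsilon_2=\frac{2\alpha_c(7\nu^2-4)}{105\nu^3(\nu^2-1)(\nu^2-4)}.\tag{8}$$

We obtain dμ/dν from the cubic in ν⁻² that passes through the three lowest levels of a series and its limiting defect. The limiting defects are 2.65488, 2.64167, 1.34809 and 1.34646 for P₁/₂, P₃/₂, D₃/₂ and D₅/₂ [14]. For J = 3/2 and 5/2, the 4D levels lie at 19 355.649 and 19 355.203 cm⁻¹, and the 6D levels at 28 687.127 and 28 689.390 cm⁻¹. Adding 7D to the interpolation changes dμ/dν at 5D₅/₂ by less than 10⁻⁴. Table II lists the resulting parameters.

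**Table II.** Parameters of the wave functions.

| Level | Energy (cm⁻¹) | ν | dμ/dν | ε | 𝒩 | u(r_c) |
|---|---|---|---|---|---|---|
| 5D₅/₂ | 25 703.498 | 3.706600 | 0.03492 | 0.00253 | 0.0811233 | −0.1805 |
| 5D₃/₂ | 25 700.536 | 3.705913 | 0.03548 | 0.00254 | 0.0812024 | −0.1806 |
| 5P₃/₂ | 12 816.545 | 2.292822 | −0.06534 | 0.02369 | 1.47565 | 0.1550 |
| 5P₁/₂ | 12 578.950 | 2.279883 | −0.06546 | 0.02443 | 1.49347 | 0.1661 |
| 6P₃/₂ | 23 792.591 | 3.329642 | −0.01853 | 0.00326 | 0.313386 | −0.0923 |
| 6P₁/₂ | 23 715.081 | 3.316681 | −0.01846 | 0.00333 | 0.320799 | −0.0982 |
| 7P₃/₂ | 27 870.11 | 4.341987 | −0.00788 | 0.00083 | 0.0381683 | 0.0635 |
| 7P₁/₂ | 27 835.02 | 4.328958 | −0.00782 | 0.00084 | 0.0393346 | 0.0673 |

### Radial integrals

Let primes on ν, t_k and 𝒩 refer to a P state with radial function v. Define C_m by

$$\sum_m C_m\rho^{-m}=\Big(1-\frac{\alpha_c}{r_c^3\rho^3}\Big)\sum_k t_k\rho^{-k}\sum_i t'_i\rho^{-i}.$$

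Term-by-term integration over r > r_c gives

$$R^{\rm out}=\mathcal N\mathcal N' r_c^2\sum_m C_m\frac{\Gamma(s-m,X)}{X^{s-m}},\tag{9}$$

where s = ν + ν′ + 2, X = r_c(1/ν + 1/ν′), and Γ(a, X) is the upper incomplete gamma function.

As an example, take 5D₅/₂–6P₃/₂. The coefficients t₁, …, t₈, with the last one halved, are:

- 5D₅/₂: −2.49101, −1.06252, −1.25751, −0.81586, −0.43359, −0.00429, 0.07352, −0.00615;
- 6P₃/₂: −3.19472, 0.97295, 0.09370, 0.47781, −0.06270, 0.00549, −0.04176, 0.02414.

The terms m = 0, …, 7 of the sum in Eq. (9) are 341.168, −412.720, 138.636, −2.633, 7.145, −2.001, 0.058 and −0.310. The rest add −0.016. The prefactor is 0.228806, so R^out = 15.862. Table III lists the other integrals.

### The core contribution

Near the core, the states of one series have nearly the same shape and differ only in amplitude. The remaining part of the matrix element is bilinear in the two amplitudes:

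$$R=R^{\rm out}+\eta\,u(r_c)\,v(r_c).\tag{10}$$

The constant η contains the inner integral with its many-electron corrections. It also absorbs the penetration and exchange effects that extend slightly beyond r_c.

Using one η for all the P–D pairs is our principal approximation. The logarithmic derivative of v at r_c varies by about 10% among the P states used. We allow a variation of ±0.1 in η, which is about 15% of the value found below.

The 5D levels decay only to 5P and 6P. A line of wavenumber σ (in cm⁻¹) has the rate 2.02613×10⁻⁶ σ³|⟨P‖d‖D⟩|²/(2J+1) s⁻¹. Equation (10) and the values of R^out then give total rates that are effectively linear in η:

$$\begin{aligned}
\gamma(5{\rm D}_{5/2})&=(4.281-0.121\,\eta)\times10^6\ {\rm s^{-1}},\\
\gamma(5{\rm D}_{3/2})&=(4.128-0.124\,\eta)\times10^6\ {\rm s^{-1}}.
\end{aligned}\tag{11}$$

A unit change in η alters these rates by 3%, but alters α_S by only 0.13%. A lifetime of modest accuracy therefore fixes the core contribution to the polarizability very well.

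The measured lifetimes are 238.5(2.3) ns for 5D₅/₂ and 246.3(1.6) ns for 5D₃/₂ [15]. We subtract a room-temperature blackbody rate of 0.002×10⁶ s⁻¹, due mostly to 5D → 4F. The two levels then give η = 0.75(33) and 0.56(21), with weighted mean 0.62(18).

We add in quadrature the allowance of 0.1, and 0.05 for a 0.2% error in the squared 5P normalization. We then enlarge the total because the lifetimes come from one apparatus, and adopt

$$\eta=0.62(25).\tag{12}$$

Two checks are independent of the lifetimes:

1. Continuing Eq. (4) inward to the node of v at r ≈ 2.2, where d(r) also nearly vanishes, gives η ≈ 0.6.
2. For the more compact pair 5P₃/₂–4D₅/₂, with dμ/dν = 0.1135 for 4D, the same formulas give R = 6.984 + 0.0403η. The predicted reduced matrix element is 10.858(19). Many-body theory gives 10.865(28) [5], and Stark-shift data give 10.899(86) [16].

### The P sums

The terms n = 5, 6, 7 follow from Eqs. (9), (10) and (12). The rest is limited by closure, ΣR_n² = ⟨d²⟩.

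For 5D₅/₂, integration as in Eq. (9) gives the outer parts 342.869, 0.07257 and 3.9×10⁻⁴ for ⟨r²⟩, ⟨r⁻¹⟩ and ⟨r⁻⁴⟩. The inner region adds about 0.04, so ⟨d²⟩ = 341.62. The three lowest P states take 333.28 of this.

For n = 8, …, 12 we use the reduced matrix elements 3.292, 1.691, 1.099, 0.799 and 0.627 of Ref. [2]. Their transition energies are 4150, 5267, 5958, 6415 and 6734 cm⁻¹. They add 6.64 to ΣR² and 321 to A_P.

The remaining strength is 1.70. Apart from the core orbitals, whose large |ω| makes them negligible in Eq. (2), it lies at ω ≥ 0.0317. Its contribution is therefore between 0 and 54. We take the midpoint and use the full half-width as a standard uncertainty. With the errors of the small matrix elements included, the total for n ≥ 8 is 348(30).

Closure leaves a strength of 8.3–8.4 above 7P in all three channels, so we use the same remainder for each.

**Table III.** Radial integrals and P sums, in atomic units.

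| Channel | n | R^out | R | R²/ω |
|---|---|---|---|---|
| 5D₅/₂–nP₃/₂ | 5 | 1.2837 | 1.2664 | −27 |
| | 6 | 15.8623 | 15.8727 | −28 936 |
| | 7 | 8.9367 | 8.9296 | 8077 |
| | ≥ 8 | | | 348 |
| | **total** | | | **−20 538** |
| 5D₃/₂–nP₁/₂ | 5 | 1.1742 | 1.1556 | −22 |
| | 6 | 15.7245 | 15.7355 | −27 371 |
| | 7 | 9.1628 | 9.1553 | 8619 |
| | ≥ 8 | | | 348 |
| | **total** | | | **−18 426** |
| 5D₃/₂–nP₃/₂ | 5 | 1.290 | 1.273 | −28 |
| | 6 | 15.858 | 15.868 | −28 966 |
| | 7 | 8.917 | 8.910 | 8031 |
| | ≥ 8 | | | 348 |
| | **total** | | | **−20 615** |

### The F sum

The F states barely enter the core. We describe them by the potential −1/r − α_c/(2r⁴) − C/r⁸, with C fixed by the 4F energy. The whole sum, including the continuum, is

$$A_F=\langle du|(H_F-E)^{-1}|du\rangle .$$

Since 5D lies below 4F, the operator H_F − E is positive. Thus A_F is the maximum over w of 2⟨w|du⟩ − ⟨w|H_F − E|w⟩.

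We expand w in the Sturmian functions $S_n=x^4e^{-x/2}L_n^{(7)}(x)$, with x = 2r/ν. They solve the l = 3 Coulomb equation at energy E with charge (n+4)/ν. Maximization gives $A_F=o^{T}K^{-1}o$, where $o_n=\langle S_n|du\rangle$ and

$$K_{mn}=\delta_{mn}\frac{(n+7)!}{n!}\,\frac{n+4-\nu}{\nu}-\frac{\alpha_c}{2}\Big(\frac2\nu\Big)^{3}M^{(4)}_{mn}-C\Big(\frac2\nu\Big)^{7}M^{(8)}_{mn}.\tag{13}$$

Here $M^{(q)}_{mn}=\int_0^\infty x^{8-q}e^{-x}L_m^{(7)}L_n^{(7)}dx$. For n = 0, 1, 2,

$$M^{(4)}=\begin{pmatrix}24&72&144\\72&336&792\\144&792&2304\end{pmatrix},\qquad
M^{(8)}=\begin{pmatrix}1&7&28\\7&50&203\\28&203&834\end{pmatrix}.$$

The 4F₇/₂ level at 26 792.092 cm⁻¹ has ν = 3.988338. The condition det K = 0 at this ν gives C = 77.4.

For 5D₅/₂, integration of Eq. (5) gives the outer parts of o_n as 4230.15, −12 405.8 and 5499.4. The inner region adds η_F u(r_c)S_n(r_c). Continuing the integrand inward to the zero of d(r) gives η_F = 0.7, to which we assign ±0.4. Then

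$$o=\begin{pmatrix}4229.76\\-12408.3\\5490.6\end{pmatrix},\qquad
K=\begin{pmatrix}380.732&-58.77&-131.96\\-58.77&13777.4&-776.2\\-131.96&-776.2&109754\end{pmatrix}.$$

Gaussian elimination gives

$$A_F(5{\rm D}_{5/2})=46\,991+10\,037+359=57\,387.\tag{14}$$

For 5D₃/₂ the vector is o = (4227.84, −12 392.8, 5475.8), and

$$A_F(5{\rm D}_{3/2})=46\,825+10\,006+357=57\,188.\tag{15}$$

We estimate the error from three variations:

- The next Sturmian has o₃ ≈ 490 and adds about 4 once C is readjusted.
- Replacing r⁻⁸ by r⁻⁶ and refitting to the 4F energy adds 9.
- The uncertainty of η_F contributes 3.

Their quadrature sum gives an uncertainty of 10 in A_F.

## IV. Results and Data Analysis

Table IV gives the uncertainty budget. The error in η produces an error of 22 in each P sum, and we treat the errors of the three P sums as fully correlated. We assign a relative error of 3×10⁻⁴ to 𝒩² for the 5D, 6P and 7P states, on the basis of the test in Appendix I.

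The entry "Other effects" covers the level energies, α_c, relativistic and recoil terms outside the core, and the r⁻⁶ potential. The last of these has a coefficient of about 6 [12]. It shifts the phase of u by only about 10⁻⁴ at r = 8, and its effect near r_c is contained in η.

These are estimated standard uncertainties, as in Refs. [4, 5], and not rigorous bounds.

**Table IV.** Uncertainty budget, in units of a₀³.

| Source | α_S (either J) | α_T(5D₃/₂) | α_T(5D₅/₂) |
|---|---|---|---|
| Core constant η | 6 | 4 | 6 |
| P states with n ≥ 8 and continuum | 8 | 6 | 8 |
| F sum | 4 | 1 | 1 |
| Normalization | 6 | 2 | 3 |
| Other effects | 2 | 2 | 2 |
| **Quadrature sum** | **13** | **8** | **11** |

Inserting Table III and Eqs. (14) and (15) into Eq. (3) gives Table V.

**Table V.** Polarizabilities of the 5D levels, in units of a₀³. The last two columns give the factor by which the uncertainty is reduced.

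| Quantity | Value | Uncertainty | Gain over [3] | Gain over [4] |
|---|---|---|---|---|
| α_S(5D₃/₂) | **17 873** | 13 | 5.8 | 12 |
| α_T(5D₃/₂) | **−1213** | 8 | 3.8 | 8.8 |
| α_S(5D₅/₂) | **17 487** | 13 | 5.8 | 12 |
| α_T(5D₅/₂) | **−1082** | 11 | 5.5 | 6.5 |

All four values agree with Refs. [4–6] within the accuracy of those calculations. They differ from the values of Ref. [3] by 6 to 15 combined standard deviations.

Part of this difference appears to arise in the conversion of the measured shifts into polarizabilities. Table VI compares the measured coefficients p = |Δf|/𝓔² with those calculated for the dominant sublevel of each line. We use the polarizability 696 a₀³ adopted in Ref. [3] for the initial state 5P₃/₂(F = 3, m_F = 3), so that p = 1.24416×10⁻⁴ (α − 696) MHz/(kV/cm)².

**Table VI.** Stark coefficients, in MHz/(kV/cm)².

| Upper state (F, m_F) | α | Measured [3] | From polarizabilities of [3] | This work |
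|---|---|---|---|---|
| 5D₅/₂ (4, 4) | α_S + α_T | 2.014(8) | 2.048 | 1.954 |
| 5D₅/₂ (3, 2) | α_S | 2.087(8) | 2.228 | 2.089 |
| 5D₃/₂ (3, 3) | α_S + α_T | 2.066(8) | 2.109 | 1.986 |
| 5D₃/₂ (2, 2) | α_S | 2.158(9) | 2.203 | 2.137 |

The polarizabilities of Ref. [3] do not reproduce the coefficients from which they were derived. Our values match the two purely scalar coefficients to 0.1% and 1%. The two stretched-state coefficients were measured 3–4% above our values, and we cannot identify the cause from the published data.

The stretched 5D₅/₂ state offers a clean test for a new measurement, because the P sum and η drop out of Eq. (3):

$$\alpha_S+\alpha_T=\tfrac27A_F+\alpha_c=16\,405(6).\tag{16}$$

The calculation also sharpens other quantities needed for the two-photon clock. The reduced matrix elements from 5D₅/₂ to 5P₃/₂, 6P₃/₂ and 7P₃/₂ are 1.962(11), 24.590(8) and 13.834(6). Ref. [2] lists 1.999(70), 24.621(79) and 13.82(33). The first of ours rests on the lifetimes [15], and lies 2.7 standard deviations above the light-shift value 1.80(6) [5]. With α(5S) = 319.5(1.5) [5], the differential scalar polarizability of the clock transition is 4.272(3) Hz/(V/cm)², compared with 4.27(4) in Ref. [2].

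In conclusion, measured term values, the Rb⁺ polarizability and the 5D lifetimes, supplemented by a few small published matrix elements, determine the scalar 5D polarizabilities to 0.07% and the tensor ones to about 1%. To our knowledge these are the most precise values available.

## Appendix I: Normalization in the polarization potential

For a Coulomb potential with a short-range core, a normalized bound state tends to $N e^{-r/\nu}(2r/\nu)^\nu$, where [8]

$$N^{-2}=\nu^2\,\Gamma(\nu+l+1)\,\Gamma(\nu-l)\,(1+d\mu/d\nu).\tag{A1}$$

This follows from the Wronskian of u and ∂u/∂E. We need the correction caused by the r⁻⁴ tail.

Write Eq. (4) as u″ = (q − α_c/r⁴)u, with q = L/r² − 2/r + ν⁻² and L = l(l+1). Put

$$u=(1-Q'/2)\,y+Qy',\qquad y''=(q+\delta q)\,y,$$

where Q and δq are of order α_c. To first order,

$$u''-qu=\left(\delta q-\tfrac12Q'''+2qQ'+q'Q\right)y.$$

For Q = g(1/r + 3/L), the last three terms in the bracket add up to

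$$g\left[\frac{3-4L}{r^4}+\frac{2(3/L-\nu^{-2})}{r^2}\right].$$

Equation (4) is therefore satisfied if g = α_c/(4L − 3) and δq cancels the r⁻² term. Thus y is a Coulomb function with angular momentum λ = l + δλ, where

$$\delta\lambda=-\frac{2g\,(3/L-\nu^{-2})}{2l+1}.$$

The substitution is the first-order form of the change of variable r → r + Q. It does not depend on energy and it preserves Wronskians. Hence Eq. (A1) holds for y with l replaced by λ. The energy dependence of λ enters through the phase π(ν − λ), so it is already contained in the observed dμ/dν.

At large r, u = [1 − 3g/(Lν)]y. Expanding the gamma functions in δλ gives the relative change of N²:

$$\epsilon_l=-\frac{6g}{L\nu}-\delta\lambda\sum_{m=-l}^{l}\frac1{\nu+m}.\tag{A2}$$

For l = 1 and 2 this reduces to Eq. (8).

We test Eq. (7) by a route that uses neither Eq. (A1) nor the expansion in α_c. Let b(E) = u′/u at r_c. The probability inside r_c is −½u(r_c)² db/dE [17].

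Equation (5) gives b = 0.1374, 0.0733 and 0.0411 for 4D₅/₂, 5D₅/₂ and 6D₅/₂, with the 6D series carried one term further. Quadratic interpolation gives −½ db/dE = 1.16 at 5D, so the inner probability is 0.0378. Direct integration with the normalization (7) gives an outer probability of 0.9624.

The total is 1.0002. Without the correction ε₂ it would be 0.9977.
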